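\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Option pricing and hedging on correlated stocks:\\ the critical bid-ask spread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We price options on a stock whose returns are autocorrelated over a short time $\tau$ and which is traded at a small proportional cost $\varepsilon$. The model contains the Ornstein-Uhlenbeck model of Masoliver and Perell\'o and allows correlations of either sign. We find the limit of the least capital that covers an option with a prescribed probability, as $\tau$ and $\varepsilon$ tend to zero at any relative rate. In the Ornstein-Uhlenbeck model there is a sharp transition at $\varepsilon\sim\sigma\sqrt{(\tau/2)\ln(T/\tau)}$, where $\sigma$ is the long-horizon volatility and $T$ is the maturity. Above it, hedging with probability tending to one costs the Black-Scholes price. Below it, the cost is zero. Inside the critical window the market acquires a second, independent asset. We compute its Sharpe ratio exactly, and obtain an explicit call price, lower than the Black-Scholes price, together with hedging strategies that attain it.
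\end{abstract}

\section{Introduction}

In the theory of Black and Scholes (1973) and Merton (1973), an option is worth the capital needed to hedge it, and returns over disjoint periods are independent. When returns are autocorrelated, the volatility depends on the horizon over which it is measured. A hedger can also use the correlation to forecast the stock. It is then unclear which volatility belongs in the Black-Scholes (B-S) formula, and whether the formula applies at all.

Several answers have been given. Lo and Wang (1995) put the predictability in the drift, so that the B-S formula holds with the instantaneous volatility. Cornalba {\it et al.} (2002) minimize the variance of the hedge and find, for weak Gaussian correlations, the volatility at the rehedging scale. Masoliver and Perell\'o (2000), whose work is our starting point, drive the stock by Ornstein-Uhlenbeck (O-U) noise with correlation time $\tau$. They obtain the B-S formula with the variance of the return up to maturity. Their perfect hedge, however, is a hedge for an auxiliary projected process. The O-U stock itself has differentiable paths and, as they note, such paths allow arbitrage (Harrison {\it et al.} (1984)).

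In practice short-lived correlations are protected from arbitrage by the bid-ask spread. Guasoni {\it et al.} (2008) proved that, for continuous prices with conditional full support, any fixed proportional cost removes arbitrage. They also proved that hedging a call with probability one then costs as much as the stock. These statements do not depend on the size of the spread or of $\tau$.

To compare the two scales one has to let both tend to zero. Klein {\it et al.} (2014) characterized asymptotic arbitrage under vanishing costs through contiguity of pricing measures, and asked for the critical rate of the costs in an example of theirs. Cordero and Perez-Ostafe (2016) showed that strong asymptotic arbitrage persists in fractional binary markets if costs vanish fast enough. A separate literature studies optimal trading of an O-U signal with linear costs (Martin and Sch\"oneborn (2011); de Lataillade {\it et al.} (2012); de Lataillade and Chaouki (2020); Amaral (2026)). It provides trading bands and long-run profit rates. To our knowledge, neither the critical spread nor the option price near it has been found for correlated stocks.

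We find both, allowing the hedger every strategy that keeps the portfolio solvent. Let $k$ be the half-spread divided by the standard deviation of the transitory part of the log price. Everything is governed by the number
\begin{equation}
\beta=k^2-\ln(T/\tau)-\tfrac12\ln\ln(T/\tau).
\label{beta}
\end{equation}
If $\beta\to-\infty$, every option can be covered with vanishing capital and with probability tending to one. If $\beta\to+\infty$, prices are those of the B-S market with the long-horizon volatility. If $\beta$ has a finite limit, prices are those of this B-S market enlarged by an independent asset with Sharpe ratio $\lambda$. For the O-U stock,
\[
\lambda^2T=\lim\frac{e^{-\beta-2}}{2\sqrt{\pi}}.
\]
The result holds for every nonnegative payoff that is a continuous function of the price path.

We borrow three ideas. Pricing at a given probability of success is the quantile hedging of F\"ollmer and Leukert (1999). Building a frictionless ``shadow'' price inside the spread from a reflected process follows Kallsen and Muhle-Karbe (2010). Our trading band is a variant of the band of de Lataillade and Chaouki (2020), and the function $G$ that defines it appears in the optimal threshold of de Lataillade {\it et al.} (2012). The new steps are an exact shadow price for this band and the asymptotics of its market price of risk. Together they give matching upper and lower bounds for the option price.

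Section~\ref{sec:model} describes the market and Section~\ref{sec:shadow} constructs the shadow process. Section~\ref{sec:price} states the pricing formula and draws its consequences. The formula is proved in Section~\ref{sec:mart}, which gives the lower bound, and in Section~\ref{sec:hedge}, which gives the hedge. We conclude in Section~\ref{sec:conc}. Two appendices contain the technical estimates.

\section{The asset model\label{sec:model}}

\subsection{Correlated returns}

Let $W$ be a two-sided Wiener process with $W_0=0$, and let $V$ be the stationary solution of
\[
dV_t=-\frac{V_t}{\tau}\,dt+\frac{\sigma}{\tau}\,dW_t .
\]
All prices are discounted at the riskless rate $r$. The stock starts from a given $S_0>0$ and obeys
\begin{equation}
d\ln S_t=(m+\gamma V_t)\,dt+(1-\gamma)\sigma\,dW_t,\qquad \gamma\le1,\quad\gamma\ne0 .
\label{model}
\end{equation}
The parameters $S_0$, $m$, $\gamma$, $\sigma>0$ and the maturity $T$ are fixed throughout. The model of Masoliver and Perell\'o is the case $\gamma=1$, with $m=\mu-r$ in their notation.

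Integrating Eq.~(\ref{model}) gives
\begin{equation}
S_t=S^0_t\,e^{-\gamma\tau(V_t-V_0)},\qquad S_t^0=S_0e^{mt+\sigma W_t}.
\label{BN}
\end{equation}
Thus $S$ is a B-S stock $S^0$ perturbed by a transitory term $\gamma\tau V$. The Sharpe ratio of $S^0$ and the standard deviation of the transitory term are
\[
\theta=m/\sigma+\sigma/2,\qquad \eta=|\gamma|\sigma\sqrt{\tau/2}.
\]
The variance of $\ln S_t$ is
\[
\kappa(t)=\sigma^2\left[t-\gamma(2-\gamma)\tau\left(1-e^{-t/\tau}\right)\right].
\]
Returns are positively correlated for $0<\gamma\le1$ and negatively correlated for $\gamma<0$. The instantaneous volatility is $(1-\gamma)\sigma$ and the long-horizon volatility is $\sigma$.

The hedger's filtration is generated by the past of $V$, with the usual augmentation. This is just the information in past returns. For $\gamma=1$, $V+m$ is the derivative of $\ln S$. For $\gamma<1$, Eq.~(\ref{model}) gives $(1-\gamma)\tau\,dV=d\ln S-(V+m)\,dt$, so $V+m$ is a moving average of past returns.

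\subsection{Portfolios and prices}

Shares are bought at $e^{\varepsilon}S_t$ and sold at $e^{-\varepsilon}S_t$, where $\varepsilon\geq0$. We put
\[
k=\varepsilon/\eta
\]
and define $\beta$ by Eq.~(\ref{beta}).

A strategy is an adapted right-continuous process of finite variation $\Delta=\Delta^\uparrow-\Delta^\downarrow$, the number of shares held, with $\Delta_{0-}=0$. With initial capital $x$, the bond account and the liquidation value are
\begin{align*}
B_t&=x-\int_{[0,t]}e^{\varepsilon}S\,d\Delta^\uparrow+\int_{[0,t]}e^{-\varepsilon}S\,d\Delta^\downarrow,\\
L_t&=B_t+\min\left(e^{-\varepsilon}\Delta_tS_t,\;e^{\varepsilon}\Delta_tS_t\right).
\end{align*}
The strategy is {\it admissible} if $L_t\ge0$ for all $t\le T$.

An option has discounted payoff $h(S)$, where $h\ge0$ is a function of the path on $[0,T]$, continuous in the uniform norm. The European call is $h(S)=(S_T-Ke^{-rT})^+$. Asian and lookback options are also included. For $0<\alpha<1$, the price at level $\alpha$ is
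\begin{equation}
C_{\tau,\varepsilon}(\alpha)=\inf\left\{x\ge0:\ P[L_T\ge h(S)]\ge\alpha\ \text{ for some admissible }\Delta\right\}.
\label{defprice}
\end{equation}
It is nondecreasing in $\varepsilon$, because $L_t$ is nonincreasing in $\varepsilon$ for each strategy.

We will use one accounting identity. Let $\tilde S$ be a continuous semimartingale lying between $e^{-\varepsilon}S$ and $e^{\varepsilon}S$ on $[0,t]$. Integration by parts gives
\begin{equation}
B_t+\Delta_t\tilde S_t=x+\int_0^t\Delta\,d\tilde S-\int_{[0,t]}(e^{\varepsilon}S-\tilde S)\,d\Delta^\uparrow-\int_{[0,t]}(\tilde S-e^{-\varepsilon}S)\,d\Delta^\downarrow .
\label{budget}
\end{equation}
The last two integrals are nonnegative, and
\begin{equation}
0\le B_t+\Delta_t\tilde S_t-L_t\le(e^{\varepsilon}-e^{-\varepsilon})|\Delta_t|S_t .
\label{liq}
\end{equation}

The frictionless O-U case ($\gamma=1$, $\varepsilon=0$) shows why a new argument is needed. In discounted variables, the call price $C(S,t)$ of Masoliver and Perell\'o solves $C_t+\frac12\dot\kappa(T-t)S^2C_{SS}=0$. Since $S$ is differentiable, the ordinary chain rule gives
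\[
C(S_0,0)+\int_0^TC_S\,dS=h(S)+\frac12\int_0^T\dot\kappa(T-t)S^2C_{SS}\,dt .
\]
On the actual stock their delta hedge therefore ends with a strictly positive surplus, and does not replicate the call.

\section{The shadow process\label{sec:shadow}}

Until further notice we let $\tau\to0$ along a sequence on which $\beta$ has a finite limit $\beta_\infty$. We call this regime the {\it critical window}. In it $k^2\sim\ln(1/\tau)$ and $\varepsilon=\tau^{1/2+o(1)}$. Moreover,
\begin{equation}
\frac{\gamma^2\,k\,e^{-k^2-2}}{2\sqrt\pi\,\tau}\longrightarrow\lambda^2,
\qquad\text{where}\qquad
\lambda^2T=\frac{\gamma^2e^{-\beta_\infty-2}}{2\sqrt\pi},\quad\lambda>0.
\label{lambda}
\end{equation}
We always assume that $\tau$ is small enough. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\subsection{The normalized noise and the trading band}

We first absorb the drift $m$. Let $R(t)=\min\{1,(1+t/T)^+\}$, and put
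\[
Z_t=\frac{\gamma\tau}{\eta}\,[V_t+mR(t)],\qquad dW^\circ_t=dW_t+\frac m\sigma\,[R(t)+\tau R'(t)]\,dt .
\]
Then
\begin{equation}
dZ=-\frac Z\tau\,dt+\frac{\gamma\sigma}{\eta}\,dW^\circ,\qquad
d\ln S=\frac\eta\tau Z\,dt+(1-\gamma)\sigma\,dW^\circ\quad(t\ge0),
\label{ZS}
\end{equation}
and $(\gamma\sigma/\eta)^2=2/\tau$.

Let $P^\circ$ be the Girsanov measure that makes $W^\circ$ a Wiener process up to time $T$. Under $P^\circ$, $Z$ is a stationary O-U process on $(-\infty,T]$ with marginal density $\varphi$ and generator $\tau^{-1}\mathcal A$, where $\mathcal A=\partial_z^2-z\partial_z$. The Girsanov shift is deterministic, supported in $[-T,T]$ and bounded uniformly in $\tau$. Hence $dP/dP^\circ$ is bounded in $L^2(P^\circ)$. By the Cauchy-Schwarz inequality, {\it convergence in $P^\circ$-probability implies convergence in $P$-probability}.

Define
\[
I(z)=\int_0^z\frac{ds}{\varphi(s)},\qquad F(z)=\varphi(z)I(z),\qquad G(z)=z-F(z).
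\]
The function $F$ is a rescaled Dawson integral, and $F(z)=1/z+O(z^{-3})$ as $z\to\infty$. Since $G'(z)=zF(z)$, the function $G$ is an odd increasing bijection of the real line.

Let $Y$ follow $G(Z)$ with a slack $k$. That is, $Y$ is continuous and of locally finite variation, and $|G(Z)-Y|\le k$. It increases only when $G(Z)-Y=k$ and decreases only when $G(Z)-Y=-k$. Appendix A constructs an adapted version that is stationary under $P^\circ$, and we use that version. With
\[
a(y)=G^{-1}(k+y),
\]
the conditions read
\begin{equation}
-a(-Y)\le Z\le a(Y),
\label{band}
\end{equation}
with $Y$ increasing only on the upper edge and decreasing only on the lower edge.

For $|y|\le k/2$ the function $a$ is smooth and $a(y)>k+y\ge k/2$. On this interval we set
\[
p(y)=\varphi(a(y)),\qquad u(y)=p(-y)-p(y).
\]
The function $u$ is odd and increasing.

\subsection{Derivation of the SDE for the shadow price}

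We want a price that equals the ask when $Y$ increases and the bid when $Y$ decreases. Its volatility can vanish near the edges of the band, so we confine its excess drift to the centre.

Fix an even continuous function $0\le\chi\le1$, equal to one on $[-k/8,k/8]$ and to zero outside $[-k/4,k/4]$. Put
\[
\psi=\frac{\chi}{\int\chi\varphi},\qquad \Psi(z)=\int_{-\infty}^z\psi\varphi,\qquad J(z)=\int_{-\infty}^z\frac{\Psi}{\varphi}.
\]
Then $\mathcal AJ=(\varphi J')'/\varphi=\psi$, and $J=0$ for $z\le-k/4$. Since $\Psi(z)+\Psi(-z)=1$, we also have $J=I$ for $z\ge k/4$. For $|y|\le k/2$ define
\begin{equation}
w(z,y)=z-y-p(y)J(z)+p(-y)J(-z).
\label{w}
\end{equation}
Direct differentiation gives
\begin{equation}
\mathcal Aw=-z+u(y)\psi(z),\qquad
w_z=1-\frac{p(y)\Psi(z)+p(-y)\Psi(-z)}{\varphi(z)} .
\label{Aw}
\end{equation}

At $z=a(y)$ we find $w=G(a(y))-y=k$ and $w_z=0$. Differentiating $w(a(y),y)=k$ then shows that $w_y=0$ there. Using $w(-z,-y)=-w(z,y)$ for the other edge, we have
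\begin{equation}
w=\pm k,\qquad w_z=w_y=0\qquad\text{at } z=\pm a(\pm y).
\label{edge}
\end{equation}
For $|z|\le k/4$, the fraction in Eq.~(\ref{Aw}) is at most $\varphi(k/2)/\varphi(k/4)$. For $k/4\le z\le a(y)$ it equals $\varphi(a(y))/\varphi(z)\le1$, and the negative side is symmetric. Consequently, inside the band,
\begin{equation}
0\le w_z\le1,\qquad |w|\le k,\qquad 1-w_z\le e^{-3k^2/32}\ \text{ if } |z|\le k/4 .
\label{wz}
\end{equation}

Let $\zeta$ be the first time in $[0,T]$ at which $|Y|\ge k/2$, with $\zeta=\infty$ if there is none. The {\it shadow price} is
\begin{equation}
\tilde S_t=S_t\,e^{\eta\,w(Z_t,Y_t)},\qquad 0\le t\le\zeta\wedge T .
\label{shadow}
\end{equation}
We keep it constant after $\zeta$, and put $\tilde S\equiv S_0$ if $\zeta=0$. Because $\eta k=\varepsilon$, it lies within the spread up to time $\zeta$. Before $\zeta$ it equals the ask whenever $Y$ increases and the bid whenever $Y$ decreases.

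We now apply It\^o's formula. The term $w_y\,dY$ vanishes by Eq.~(\ref{edge}), so Eqs.~(\ref{ZS}) and~(\ref{Aw}) yield
\[
d\ln\tilde S=\sigma v\,dW^\circ+\sigma U\psi(Z)\,dt,
\]
where
\[
v_t=1-\gamma\,[1-w_z(Z_t,Y_t)],\qquad U_t=\frac{|\gamma|\,u(Y_t)}{\sqrt{2\tau}} .
\]
In terms of the original Wiener process, for $t<\zeta$,
\begin{equation}
\frac{d\tilde S}{\tilde S}=\sigma v\,(dW+\xi\,dt),\qquad
\xi=\frac m\sigma+\frac{\sigma v}{2}+U\,\frac{\psi(Z)}{v}.
\label{sde}
\end{equation}
The ratio $\psi/v$ is read as zero where $\psi=0$. Elsewhere $v$ is close to one by Eq.~(\ref{wz}). For each $\tau$, the market price of risk $\xi$ is therefore bounded.

\subsection{The shadow process in the critical window}

Let $y^{[M]}$ denote $y$ truncated to $[-M,M]$, and put
\begin{equation}
f_t=\frac{|\gamma|}{\sqrt{2\tau}}\;u\bigl(Y_t^{[\sqrt k]}\bigr).
\label{f}
\end{equation}
This is a nondecreasing Lipschitz function of $Y_t$. We have $|u(y^{[\sqrt k]})|\le\varphi(k-\sqrt k)\le\varphi(k)e^{k^{3/2}}$, and $\varphi(k)/\sqrt\tau$ is bounded. Hence $|f|$ has a deterministic bound
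\begin{equation}
f^*=O\bigl(e^{k^{3/2}}\bigr)=\tau^{-o(1)} .
\label{fstar}
\end{equation}
Appendix B proves the following limits, the random ones in probability:
\begin{gather}
P[\zeta\le T]\to0,\qquad \sup_{t\le T}|S_t-S^0_t|\to0,\label{L1}\\
\sup_{t\le T}\Bigl|\int_0^tf\,ds\Bigr|\to0,\qquad \sup_{t\le T}\Bigl|\int_0^tf^2ds-\lambda^2t\Bigr|\to0,\label{L2}\\
\int_0^{T\wedge\zeta}\left[(\xi-\theta-f)^2+(1-v)^2(1+f^2)\right]dt\to0 .\label{L3}
\end{gather}
The market price of risk is thus the B-S value $\theta$ plus a rapidly oscillating term with mean zero and mean square $\lambda^2$.

Continuous local martingales that start at zero, and whose covariation matrix tends in probability to $t$ times the identity, converge in law to a standard Wiener process (Ethier and Kurtz (1986), Theorem 7.1.4). By Eq.~(\ref{L2}), under $P$,
\begin{equation}
(W,N^\tau)\Longrightarrow(W,N),\qquad N_t^\tau=\frac1\lambda\int_0^tf\,dW,
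\label{CLT}
\end{equation}
where $N$ is a Wiener process {\it independent} of $W$. The model has a single source of noise, but its limit has two.

\section{The option price\label{sec:price}}

\subsection{The pricing formula}

Let $W$ and $N$ be independent Wiener processes. For $0\le\lambda<\infty$ put
\[
D_\lambda=\exp\left[-\theta W_T-\lambda N_T-\tfrac12(\theta^2+\lambda^2)T\right],\qquad X_\lambda=D_\lambda\,h(S^0).
\]
Let $q_\lambda$ be the quantile function of $X_\lambda$, and define
\begin{equation}
C_\lambda(\alpha)=\int_0^\alpha q_\lambda(s)\,ds,\qquad C_\infty(\alpha)=0 .
\label{Clambda}
\end{equation}
This is finite and continuous for $0<\alpha<1$. The case $\lambda=0$ is the quantile hedging price of F\"ollmer and Leukert (1999) in the B-S market with volatility $\sigma$. Our main result is the following.

\medskip
{\it Let $\tau\to0$ and $\varepsilon\to0$ along any sequence on which $\beta$ has a limit $\beta_\infty\in[-\infty,+\infty]$. Then, for every continuous payoff $h\ge0$ and every $0<\alpha<1$,}
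\begin{equation}
C_{\tau,\varepsilon}(\alpha)\longrightarrow C_\lambda(\alpha),\qquad
\lambda^2T=\frac{\gamma^2}{2\sqrt\pi}\,e^{-\beta_\infty-2}\in[0,\infty].
\label{main}
\end{equation}

Every sequence has a subsequence on which $\beta$ converges in $[-\infty,+\infty]$, so Eq.~(\ref{main}) describes all possible limits. We prove it in Sections~\ref{sec:mart} and~\ref{sec:hedge}, after drawing its consequences.

\subsection{The price of the European call}

Let $0<\lambda<\infty$ and put
\begin{gather*}
X(z)=\left(S_0e^{mT+\sigma\sqrt Tz}-Ke^{-rT}\right)^+e^{-\theta\sqrt Tz-\theta^2T/2},\\
d_\pm(z)=\frac{\ln[c/X(z)]}{\lambda\sqrt T}\pm\frac{\lambda\sqrt T}{2},
\end{gather*}
with $d_\pm=+\infty$ where $X(z)=0$. If $\alpha\le P[h(S^0)=0]$, the price is zero. Otherwise $C_\lambda(\alpha)=E[X_\lambda;X_\lambda\le c]$, where $P[X_\lambda\le c]=\alpha$. Integrating over $N_T$ gives
\begin{equation}
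C_\lambda(\alpha)=\int_{-\infty}^{\infty}X(z)\,\Phi(d_-(z))\,\varphi(z)\,dz,
\label{call}
\end{equation}
where $c>0$ is the unique solution of $\int\Phi(d_+(z))\varphi(z)\,dz=\alpha$.

Let $C_{BS}=E[X_0]$ be the B-S price with volatility $\sigma$. We now show that, for any payoff and any $\alpha$ with $P[h(S^0)=0]<\alpha<1$,
\begin{equation}
0<C_{\lambda'}(\alpha)<C_\lambda(\alpha)<C_{BS},\qquad 0\le\lambda<\lambda'<\infty .
\label{order}
\end{equation}
The outer inequalities hold because the quantile functions are positive above $P[h(S^0)=0]$ and have integral $C_{BS}$ over $(0,1)$. For the middle one, write
\[
C_\lambda(\alpha)=\max_{c\ge0}\left\{c\alpha-E(c-X_\lambda)^+\right\},
\]
where the maximum is attained at $c=q_\lambda(\alpha)>0$. The variable $X_{\lambda'}$ has the law of $X_\lambda$ times an independent lognormal factor of mean one. Jensen's inequality gives $E(c-X_{\lambda'})^+>E(c-X_\lambda)^+$ for every $c>0$, which proves Eq.~(\ref{order}).

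Also, $X_\lambda\to X_0$ as $\lambda\to0$ and $X_\lambda\to0$ as $\lambda\to\infty$, both in probability. The quantile functions then converge almost everywhere and, being monotone, boundedly on $(0,\alpha]$. Hence
\begin{equation}
\lim_{\lambda\to0}C_\lambda(\alpha)=C_0(\alpha),\qquad\lim_{\lambda\to\infty}C_\lambda(\alpha)=0 .
\label{ends}
\end{equation}

Correlations therefore do lower the price, as Masoliver and Perell\'o argued. In the critical window the reduction stays of order one as $\tau\to0$, and it occurs for correlations of either sign.

\subsection{Perfect hedging and arbitrage}

Say that a capital $x$ gives an {\it asymptotically perfect hedge} if there are admissible strategies starting from $x$ with $P[L_T\ge h(S)]\to1$. Let $C^*$ be the infimum of such capitals.

By Eq.~(\ref{main}), any such $x$ is at least $C_\lambda(\alpha)$ for every $\alpha<1$. Conversely, a capital larger than $\sup_\alpha C_\lambda(\alpha)$ eventually reaches each level $\alpha$, so a diagonal choice of strategies gives an asymptotically perfect hedge. Therefore $C^*=\sup_\alpha C_\lambda(\alpha)$, that is,
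\begin{equation}
C^*=\begin{cases}C_{BS}&\text{if }\beta_\infty>-\infty,\\ 0&\text{if }\beta_\infty=-\infty.\end{cases}
\label{perfect}
\end{equation}
The volatility in $C_{BS}$ is the long-horizon one. For $\gamma<1$ this differs from the frictionless replication price at fixed $\tau$, which uses the instantaneous volatility $(1-\gamma)\sigma$.

Now take $h=1$, for which
\[
C_\lambda(\alpha)=\Phi\left(\Phi^{-1}(\alpha)-\sqrt{(\theta^2+\lambda^2)T}\right).
\]
If $\beta$ is bounded below, this is positive for every limit point of $\beta$. A vanishing capital then reaches the value one only with vanishing probability. In the terminology of Klein {\it et al.} (2014), there is no asymptotic arbitrage of the first kind.

If $\beta\to-\infty$, there are positive capitals $x_\tau\to0$ that reach the value one with probability tending to one. Multiplying the portfolios by $x_\tau^{-1/2}$ gives a strong asymptotic arbitrage. Thus {\it both kinds of asymptotic arbitrage exist, along a subsequence, exactly when $\liminf\beta=-\infty$.}

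To leading order, the critical half-spread is
\begin{equation}
\varepsilon_c=|\gamma|\,\sigma\sqrt{\frac\tau2\,\ln\frac T\tau}\, .
\label{epsc}
\end{equation}
One might instead require that the geometric Brownian motion $Se^{\eta Z}$ stay within the spread. Since $\max_{t\le T}|Z_t|\sim\sqrt{2\ln(T/\tau)}$ (Leadbetter {\it et al.} (1983)), that requirement overestimates the critical spread by a factor $\sqrt2$.

\section{The lower bound by the martingale method\label{sec:mart}}

We work in the critical window. Define
\[
D_t=\exp\Bigl(-\int_0^{t\wedge\zeta}\xi\,dW-\frac12\int_0^{t\wedge\zeta}\xi^2ds\Bigr).
\]
Let $\Delta$ be admissible with capital $x$. By Eqs.~(\ref{budget}) and~(\ref{liq}), $x+\int_0^t\Delta\,d\tilde S\ge L_{t\wedge\zeta}\ge0$. By Eq.~(\ref{sde}) and It\^o's product rule, $D_t\,(x+\int_0^t\Delta\,d\tilde S)$ is a local martingale. Being nonnegative, it is a supermartingale. If $A=\{L_T\ge h(S)\}$, it follows that
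\[
x\ge E[X^\tau\mathbf 1_A],\qquad X^\tau=D_T\,h(S)\,\mathbf 1_{\{\zeta>T\}} .
\]
Suppose that $P[A]\ge\alpha$, and let $q^\tau$ be the quantile function of $X^\tau$. Then
\[
E[X^\tau\mathbf 1_A]\ge\int_0^\infty\left(\alpha-P[X^\tau\le c]\right)^+dc=\int_0^\alpha q^\tau(s)\,ds .
\]
The right-hand side does not depend on the strategy, so it is a lower bound for $C_{\tau,\varepsilon}(\alpha)$.

By Eqs.~(\ref{L1})--(\ref{L3}), in probability,
\[
\int_0^{T\wedge\zeta}\xi\,dW-\theta W_T-\lambda N^\tau_T\to0,\qquad\int_0^{T\wedge\zeta}\xi^2dt\to(\theta^2+\lambda^2)T .
\]
Together with Eq.~(\ref{CLT}) and the continuity of $h$, this shows that $X^\tau$ converges in law to $X_\lambda$. Hence $q^\tau\to q_\lambda$ almost everywhere, and Fatou's lemma gives
\begin{equation}
\liminf C_{\tau,\varepsilon}(\alpha)\ge C_\lambda(\alpha).
\label{lower}
\end{equation}

\section{Hedging\label{sec:hedge}}

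We now show that any capital $x>C_\lambda(\alpha)$ is eventually sufficient. The hedge combines a slowly varying position in the stock with a multiple of the fast position $f$. The latter buys only when $\tilde S$ is the ask and sells only when $\tilde S$ is the bid, so it trades at the shadow price without further cost. This fails for $-f$, and we must make sure that only nonnegative multiples are used.

\subsection{The hedge in the limit market\label{sec:limithedge}}

On the space of $(W,N)$, put $\hat W_t=W_t+\theta t$ and $\hat N_t=N_t+\lambda t$. These are independent Wiener processes under the measure $Q$ with density $D_\lambda$. Consider the two gain processes
\[
\Gamma^1_t=S^0_t-S_0=\sigma\int_0^tS^0\,d\hat W,\qquad\Gamma^2_t=\sigma\lambda\int_0^tS^0\,d\hat N .
\]

Choose $\alpha'\in(\alpha,1)$ with $C_\lambda(\alpha')<x$, and let $A=\{X_\lambda\le q_\lambda(\alpha')\}$. Since $\lambda>0$, the law of $X_\lambda$ has no atom except possibly at zero. Hence $P[A]\ge\alpha'$ and $E[X_\lambda\mathbf 1_A]=C_\lambda(\alpha')$. For a large enough constant $n$, the bounded claim $\Xi=\min\{h(S^0),n\}\mathbf 1_A$ satisfies
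\[
P[\Xi\ge h(S^0)]>\alpha,\qquad x_0\equiv E_Q[\Xi]<x .
\]
Put $\delta=(x-x_0)/3$. Martingale representation in the filtration of $(W,N)$ gives
\[
0\le E_Q[\Xi\,|\,\mathcal F_t]=x_0+\int_0^t\rho^1\,d\hat W+\int_0^t\rho^2\,d\hat N .
\]

We claim that $\rho^2\ge0$. For a fixed path of $\hat W$, the claim $\Xi$ is a bounded nondecreasing function of $\hat N_T$. Conditionally on that path, its integrand with respect to $\hat N$ is the space derivative of the Gaussian smoothing of this function, which is nonnegative. For every bounded predictable $g\ge0$ we therefore have
\[
E_Q\int_0^Tg\rho^2\,dt=E_Q\Bigl[\Xi\int_0^Tg\,d\hat N\Bigr]\ge0,
\]
and the claim follows.

The integrands with respect to $\Gamma^1$ and $\Gamma^2$ are $\rho^1/(\sigma S^0)$ and $\rho^2/(\sigma\lambda S^0)\ge0$. We approximate them, in $L^2(dt)$ in probability, by step processes on a deterministic grid $0=t_0<\dots<t_l=T$. Their values $b^1_j,b^2_j$ on $[t_j,t_{j+1})$ can be taken to be bounded continuous functions of finitely many values of $(W,N)$ up to time $t_j$. Replacing $b^2_j$ by its positive part does not increase the error, so we may assume $b_j^2\ge0$.

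The stochastic integrals then converge uniformly in probability. We can thus fix one approximation for which
\begin{equation}
\Pi_t=x+\sum_{j<l}\sum_{i=1,2}b^i_j\left(\Gamma^i_{t\wedge t_{j+1}}-\Gamma^i_{t\wedge t_j}\right)
\label{Pi}
\end{equation}
is close enough to $3\delta+E_Q[\Xi\,|\,\mathcal F_t]$ that
\begin{equation}
P\Bigl[\min_{t\le T}\Pi_t>2\delta,\ \ \Pi_T>h(S^0)+2\delta\Bigr]>\alpha .
\label{open}
\end{equation}

\subsection{The hedge on the correlated stock\label{sec:realhedge}}

The counterparts of the two gain processes are
\[
\Gamma^{1,\tau}_t=\tilde S_t-\tilde S_0,\qquad\Gamma^{2,\tau}_t=\int_0^tf\,d\tilde S=\sigma\int_0^t\tilde S\,d\Theta,
\]
where $\Theta_t=\int_0^{t\wedge\zeta}fv\,(dW+\xi\,ds)$. By Eq.~(\ref{L1}) and $\varepsilon\to0$, we have $\tilde S\to S^0$ uniformly in probability.

By Eq.~(\ref{L3}), $fv-f$ and $\xi-\theta-f$ tend to zero in $L^2([0,T\wedge\zeta])$ in probability. Equation~(\ref{L2}) then shows that $\Theta_t-\lambda(N^\tau_t+\lambda t)\to0$ uniformly in probability. With the Cauchy-Schwarz inequality, the same limits show that the quadratic variation of $\Theta$ and the total variation of its drift are bounded in probability.

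For continuous semimartingale integrators with these two bounds, joint convergence in law of integrands and integrators implies joint convergence of the stochastic integrals (Kurtz and Protter (1991), Theorem 2.2). Hence
\begin{equation}
(W,N^\tau,S,\Gamma^{1,\tau},\Gamma^{2,\tau})\Longrightarrow(W,N,S^0,\Gamma^1,\Gamma^2).
\label{joint}
\end{equation}

We now evaluate the functions $b^i_j$ on the observed path of $(W,N^\tau)$ and hold
\begin{equation}
\Delta_t=b^1_j+b^2_j\,f_t,\qquad t_j\le t<t_{j+1},
\label{hedge}
\end{equation}
shares, the last interval being closed. The process $\Pi^\tau=x+\int\Delta\,d\tilde S$ is given by Eq.~(\ref{Pi}) with $\Gamma^{i,\tau}$ in place of $\Gamma^i$. By Eq.~(\ref{joint}), $(\Pi^\tau,S)$ converges in law to $(\Pi,S^0)$.

To ensure solvency, let $\zeta'$ be the first time at which $t=\zeta$, or $\Pi^\tau_t\le\delta$, or $S_t\ge S_0\varepsilon^{-1/2}$. At $\zeta'$ we close the position and stop trading.

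Between grid times and before $\zeta'$, the position increases only when $Y$ increases and decreases only when $Y$ decreases, because $b^2_j\ge0$. These trades contribute nothing to the last two integrals of Eq.~(\ref{budget}). There remain at most $l+1$ jumps of $\Delta$, and the liquidation cost~(\ref{liq}). Each of these costs is at most a constant times
\[
(1+f^*)\,\varepsilon^{-1/2}\left(e^{\varepsilon}-e^{-\varepsilon}\right)\le\tau^{1/4+o(1)},
\]
by Eq.~(\ref{fstar}). For small $\tau$ their sum is below $\delta$ on every path. Thus
\[
L_t\ge\Pi^\tau_{t\wedge\zeta'}-\delta\ge0,\qquad0\le t\le T,
\]
and the strategy is admissible.

Consider the event on which $\min\Pi^\tau>2\delta$, $\Pi^\tau_T>h(S)+2\delta$, $\zeta>T$ and $\max S<S_0\varepsilon^{-1/2}$. On it the strategy is never stopped, and $L_T>h(S)$. The last two conditions hold with probability tending to one. The first two define an open set of paths. By Eq.~(\ref{open}) and the portmanteau theorem, the event has probability larger than $\alpha$ for small $\tau$.

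Hence $\limsup C_{\tau,\varepsilon}(\alpha)\le x$ for every $x>C_\lambda(\alpha)$. With Eq.~(\ref{lower}), this proves Eq.~(\ref{main}) in the critical window.

\subsection{Spreads outside the critical window}

For a real number $\beta'$, let $\varepsilon'(\tau)$ be the cost for which Eq.~(\ref{beta}) gives $\beta'$. Let $\lambda'$ be the corresponding Sharpe ratio. We have just proved that $C_{\tau,\varepsilon'}(\alpha)\to C_{\lambda'}(\alpha)$.

Suppose that $\beta\to-\infty$. Then eventually $\varepsilon\le\varepsilon'$, so $\limsup C_{\tau,\varepsilon}(\alpha)\le C_{\lambda'}(\alpha)$ by monotonicity in the cost. Letting $\beta'\to-\infty$ and using Eq.~(\ref{ends}), we get $C_{\tau,\varepsilon}(\alpha)\to0$.

Suppose that $\beta\to+\infty$. The same comparison, with $\beta'\to+\infty$, gives $\liminf C_{\tau,\varepsilon}(\alpha)\ge C_0(\alpha)$. For the upper bound we repeat Section~\ref{sec:limithedge} with $\lambda=0$ and without $N$. The law of $X_0$ may have atoms, but Wiener measure has none. We can therefore choose $A$, depending only on $W$, with $P[A]=\alpha'$ and
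\[
\{X_0<q_0(\alpha')\}\subset A\subset\{X_0\le q_0(\alpha')\}.
\]
Again $E[X_0\mathbf 1_A]=C_0(\alpha')$, and we obtain Eq.~(\ref{open}) with all $b^2_j=0$.

We then repeat Section~\ref{sec:realhedge} with $S$ in place of $\tilde S$, and without $f$ or $\zeta$. The only limit needed is $S\to S^0$, which does not involve $\varepsilon$. There are at most $l+1$ trades, all of bounded size, and the total cost is $O(\varepsilon^{1/2})\to0$. Thus $\limsup C_{\tau,\varepsilon}(\alpha)\le C_0(\alpha)$, and the proof of Eq.~(\ref{main}) is complete.

\section{Conclusions\label{sec:conc}}

We have priced and hedged options on a correlated stock by trading the stock itself, with full use of its history and at the quoted bid and ask. In the limit of short correlation time and small spread, the answer depends on the spread only through the number $\beta$ of Eq.~(\ref{beta}). An asymptotically perfect hedge costs the B-S price, at the long-horizon volatility, when $\beta$ is bounded below. It costs nothing when $\beta\to-\infty$. In the critical window, a writer who accepts a fixed probability of failure obtains the strict discount~(\ref{order}), which for the call is given by Eq.~(\ref{call}).

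This also fixes the range of validity of the price of Masoliver and Perell\'o. That price tends to $C_{BS}$ as $\tau\to0$. It is therefore the correct leading-order cost of an asymptotically perfect hedge precisely when $\beta$ stays bounded below.

Our result is a limit theorem. We give no rate of convergence and do not resolve corrections of order $\tau$. Since $k$ grows only like $\sqrt{\ln(T/\tau)}$, convergence should be expected to be slow. The hedge~(\ref{hedge}) also takes large positions for short periods, so a limit on leverage would define a different problem. The case of non-exponential correlation functions remains open.

\appendix

\section{Mathematical properties of the process $Y$}

All probabilities in this appendix refer to $P^\circ$, and we work in the critical window.

\subsection*{Construction and loss of memory}

Let $g$ be continuous on $[s,T]$, and choose a starting value within distance $k$ of $g_s$. There is a unique path that starts at this value and follows $g$ with slack $k$, and it depends on $g$ in a nonanticipating way. This is the Skorokhod problem on an interval (Kruk {\it et al.} (2007)).

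Two solutions that meet stay together, by uniqueness. Suppose instead that $Y<Y'$ throughout $[s,t]$. Then $Y<g+k$, so $Y$ never decreases, and $Y'>g-k$, so $Y'$ never increases. Therefore
\[
\max_{[s,t]}g-k\le Y_t<Y'_t\le\min_{[s,t]}g+k .
\]
It follows that all solutions agree at time $t$ if $g$ has visited both $[k,\infty)$ and $(-\infty,-k]$ during $[s,t]$.

Take $g=G(Z)$. By recurrence, such visits occur in the arbitrarily remote past. The solutions started from $G(Z_s)$ at time $s$ therefore stabilize as $s\to-\infty$, and we define $Y$ as their limit. It is adapted and stationary. Its law is symmetric, since changing $Z$ to $-Z$ changes $Y$ to $-Y$.

The mean passage time of $Z$ from $z$ up to a higher level $b$ is $\tau\int_z^b\Phi/\varphi$. Starting from the stationary law, the mean time to reach $[a(0),\infty)$ is thus
\[
\tau\int_{-\infty}^{a(0)}\frac{\Phi^2}{\varphi}\le\tau\left[O(1)+I(a(0))\right]=\tau^{1/2+o(1)} .
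\]
The same holds for $(-\infty,-a(0)]$. Put $\ell=\tau^{1/3}$, and let $\bar Y_t$ be the value at time $t$ of the solution started from $G(Z_{t-\ell})$ at time $t-\ell$. Markov's inequality gives
\[
P^\circ[Y_t\ne\bar Y_t]\le\tau^{1/6+o(1)} .
\]

If $t-s\ge2\ell$, then $\bar Y_s$ and $\bar Y_t$ depend on parts of the path of $Z$ separated by a time at least $\ell$. By the Markov property and the spectral gap $1/\tau$, bounded functions of these two variables have correlation at most $e^{-\ell/\tau}$. The pairs $(s,t)\in[0,T]^2$ with $|t-s|<2\ell$ have area at most $4T\ell$. Integrating the covariances, we obtain for small $\tau$, for every bounded Borel function $H$ and every $t\le T$,
\begin{equation}
\mathrm{Var}^\circ\Bigl[\int_0^tH(Y_s)\,ds\Bigr]\le\tau^{1/7}\sup|H|^2 .
\label{var}
\end{equation}

\subsection*{The stationary law}

Fix $0\le y\le k/2$, and write $a_\pm=a(\pm y)$ and $p_\pm=\varphi(a_\pm)$. Consider the last visit of $Z$, up to time $t$, to the set $[a_+,\infty)\cup(-\infty,-a_-]$.

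If this visit is to the upper part, then $Y\ge G(Z)-k\ge y$ at that time. Afterwards $G(Z)+k>y$, so $Y$ cannot fall below $y$, and $Y_t\ge y$. In the same way, $Y_t\le y$ if the visit is to the lower part. If $\varpi(y)$ is the probability of the first case, then
\[
P^\circ[Y_t>y]\le\varpi(y)\le P^\circ[Y_t\ge y],
\]
with equality outside a countable set of $y$.

The process $Z$ is reversible and has scale function $I$. Let $\check Z$ be a standard normal variable truncated to $[-a_-,a_+]$. Reversing time gives
\[
\varpi(y)=\frac{I(a_-)+E\,I(\check Z)}{I(a_+)+I(a_-)},\qquad
0\le E\,I(\check Z)=\int_{a_-}^{a_+}\frac{1-\Phi}{\varphi}\le\ln\frac{a_+}{a_-}=O(1).
\]

All the error terms below are uniform in $0\le y\le k/2$. From $zF(z)=1+O(z^{-2})$ we get $I(a_\pm)=[1+O(k^{-2})]/(a_\pm p_\pm)$ and $a'(\pm y)=1+O(k^{-2})$. Hence
\begin{align}
\varpi(y)&=[1+O(k^{-2})]\,\frac{a_+p_+}{a_+p_++a_-p_-},\label{tail}\\
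u'(y)&=[1+O(k^{-2})]\,(a_+p_++a_-p_-).\nonumber
\end{align}
By the symmetry of the law of $Y$, for $0<M\le k/2$,
\[
E^\circ\bigl[u(Y^{[M]})^2\bigr]=4\int_0^Muu'\varpi\,dy=4\,[1+O(k^{-2})]\int_0^Ma_+p_+(p_--p_+)\,dy .
\]

The relation $a_\pm=k\pm y+F(a_\pm)$ gives $a_\pm^2=(k\pm y)^2+2+O(k^{-2})$. Therefore
\[
p_+p_-=[1+O(k^{-2})]\,\frac{e^{-k^2-y^2-2}}{2\pi},\qquad p_+^2\le\frac{e^{-k^2-2ky}}{2\pi}.
\]
We also have $a_+\le2k$, and $a_+/k\to1$ for fixed $y$. The integral of $a_+p_+^2$ is thus $O(e^{-k^2})$, and dominated convergence applies to the integral of $a_+p_+p_-$. If $M\to\infty$ with $M\le k/2$, then
\[
E^\circ\bigl[u(Y^{[M]})^2\bigr]\sim\frac{4k\,e^{-k^2-2}}{2\pi}\int_0^\infty e^{-y^2}dy=\frac{k\,e^{-k^2-2}}{\sqrt\pi}.
\]
Comparing with Eq.~(\ref{lambda}), we conclude that
\begin{equation}
\frac{\gamma^2}{2\tau}\,E^\circ\bigl[u(Y^{[M]})^2\bigr]\longrightarrow\lambda^2\qquad\text{for both } M=\sqrt k\ \text{ and }\ M=k/2 .
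\label{second}
\end{equation}

\section{Proof of Eqs.~(\ref{L1})--(\ref{L3})}

It is enough to prove each limit under $P^\circ$.

\subsection*{Equation~(\ref{L1})}

Let $H(z)=e^{cz^2}$ with $c=0.46$. Then $E^\circ H(Z_0)=(1-2c)^{-1/2}$ and
\[
\mathcal AH=[2c+(4c^2-2c)z^2]\,H\le H .
\]
Apply It\^o's formula up to the first time at which $|Z|\ge b$. This gives
\begin{equation}
P^\circ\Bigl[\max_{0\le t\le T}|Z_t|\ge b\Bigr]\le(1-2c)^{-1/2}\,(1+T/\tau)\,e^{-cb^2}.
\label{max}
\end{equation}
Taking $b=\tau^{-1/4}$ shows that $\tau\max|V|\to0$ in probability. By Eq.~(\ref{BN}), $S\to S^0$ uniformly in probability, whatever the cost $\varepsilon$.

By Eq.~(\ref{tail}), $P^\circ[|Y_0|\ge k/2]\le2\varpi(k/4)\to0$. If $|Y_0|<k/2$, then $|Y|$ can first reach $k/2$ only at a time when $|G(Z)|=3k/2$, and hence $|Z|\ge3k/2$. By Eq.~(\ref{max}), this has probability $O(\tau^{-1}e^{-1.035k^2})$. It tends to zero because $k^2\sim\ln(1/\tau)$.

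\subsection*{Equation~(\ref{L2})}

We have $E^\circ f=0$ by symmetry, and $E^\circ f^2\to\lambda^2$ by Eq.~(\ref{second}). Equations~(\ref{fstar}) and~(\ref{var}) show that the variances of $\int_0^tf\,ds$ and $\int_0^tf^2ds$ tend to zero. This proves both limits for each fixed $t$.

The second limit is uniform in $t$, because the integral is monotone and its limit is continuous. The first is then uniform too, by a finite-grid argument and the bound $|\int_s^tf|\le|t-s|^{1/2}(\int_0^Tf^2)^{1/2}$.

\subsection*{Equation~(\ref{L3})}

From Eq.~(\ref{sde}),
\begin{equation}
\xi-\theta-f=\frac\sigma2\,(v-1)+f\left(\frac\psi v-1\right)+(U-f)\,\frac\psi v .
\label{split}
\end{equation}
For $t<\zeta$, both $v$ and $\psi/v$ are bounded uniformly in $\tau$, by Eq.~(\ref{wz}). When $|Z_t|\le k/8$, both equal $1+O(e^{-k^2/128})$. Also $P^\circ[|Z_t|>k/8]\le2e^{-k^2/128}$. By Eq.~(\ref{fstar}),
\[
E^\circ\int_0^{T\wedge\zeta}\left[(1-v)^2+(\psi/v-1)^2\right](1+f^2)\,dt=O\bigl(e^{2k^{3/2}-k^2/128}\bigr)\to0 .
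\]
This controls the second term in Eq.~(\ref{L3}) and the first two terms in Eq.~(\ref{split}).

For the last term, note that for $t<\zeta$ the variables $U_t$ and $f_t$ have the same sign and $|U_t|\ge|f_t|$. Hence
\[
(U_t-f_t)^2\,\mathbf 1_{\{t<\zeta\}}\le\frac{\gamma^2}{2\tau}\left[u\bigl(Y_t^{[k/2]}\bigr)^2-u\bigl(Y_t^{[\sqrt k]}\bigr)^2\right].
\]
The expectation of the right-hand side does not depend on $t$, and it tends to zero by Eq.~(\ref{second}). This proves Eq.~(\ref{L3}).

\section*{References}

\begin{description}
\item Amaral, L. R., 2026, Optimal Trading of Microstructure Mean Reversion, arXiv:2608.00885.
\item Black, F., and M. Scholes, 1973, The Pricing of Options and Corporate Liabilities, {\it Journal of Political Economy} {\bf 81}, 637--654.
\item Cordero, F., and L. Perez-Ostafe, 2016, Strong Asymptotic Arbitrage in the Large Fractional Binary Market, {\it Mathematics and Financial Economics} {\bf 10}; arXiv:1501.07445.
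\item Cornalba, L., J.-P. Bouchaud, and M. Potters, 2002, Option Pricing and Hedging with Temporal Correlations, {\it International Journal of Theoretical and Applied Finance} {\bf 5}; arXiv:cond-mat/0011506.
\item de Lataillade, J., and A. Chaouki, 2020, Equations and Shape of the Optimal Band Strategy, arXiv:2003.04646.
\item de Lataillade, J., C. Deremble, M. Potters, and J.-P. Bouchaud, 2012, Optimal Trading with Linear Costs, arXiv:1203.5957.
\item Ethier, S. N., and T. G. Kurtz, 1986, {\it Markov Processes: Characterization and Convergence} (Wiley, New York).
\item F\"ollmer, H., and P. Leukert, 1999, Quantile Hedging, {\it Finance and Stochastics} {\bf 3}, 251--273.
\item Guasoni, P., M. R\'asonyi, and W. Schachermayer, 2008, Consistent Price Systems and Face-Lifting Pricing under Transaction Costs, {\it Annals of Applied Probability} {\bf 18}, 491--520.
\item Harrison, J. M., R. Pitbladdo, and S. M. Schaefer, 1984, Continuous Price Processes in Frictionless Markets Have Infinite Variation, {\it Journal of Business} {\bf 57}, 353--365.
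\item Kallsen, J., and J. Muhle-Karbe, 2010, On Using Shadow Prices in Portfolio Optimization with Transaction Costs, {\it Annals of Applied Probability} {\bf 20}, 1341--1358.
\item Klein, I., E. L\'epinette, and L. Perez-Ostafe, 2014, Asymptotic Arbitrage with Small Transaction Costs, {\it Finance and Stochastics} {\bf 18}, 917--939; preprint version arXiv:1211.0443.
\item Kruk, \L., J. Lehoczky, K. Ramanan, and S. Shreve, 2007, An Explicit Formula for the Skorokhod Map on $[0,a]$, {\it Annals of Probability} {\bf 35}, 1740--1768.
\item Kurtz, T. G., and P. Protter, 1991, Weak Limit Theorems for Stochastic Integrals and Stochastic Differential Equations, {\it Annals of Probability} {\bf 19}, 1035--1070.
\item Leadbetter, M. R., G. Lindgren, and H. Rootz\'en, 1983, {\it Extremes and Related Properties of Random Sequences and Processes} (Springer, New York).
\item Lo, A. W., and J. Wang, 1995, Implementing Option Pricing Models When Asset Returns Are Predictable, {\it Journal of Finance} {\bf 50}, 87--129.
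\item Martin, R., and T. Sch\"oneborn, 2011, Mean Reversion Pays, but Costs, arXiv:1103.4934.
\item Masoliver, J., and J. Perell\'o, 2000, Option Pricing and Perfect Hedging on Correlated Stocks, arXiv:cond-mat/0012014.
\item Merton, R. C., 1973, Theory of Rational Option Pricing, {\it Bell Journal of Economics and Management Science} {\bf 4}, 141--183.
\end{description}

\end{document}
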